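\documentclass[10pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\indel}[1]{\partial/\partial #1}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Foliated projective structures on projective spaces]{Foliated projective structures on projective spaces: a short proof of a theorem of Deroin and Guillot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Deroin and Guillot that rules out strongly uniformizable foliated projective structures for foliations by curves on \(\PP^n\) of degree at least two whose singularities are non-degenerate. The Kraus--Nehari inequality, used along a single separatrix, shows that such a structure would make each singular point parabolic. A polynomial of low degree would then vanish at all the fixed points of a homogeneous map of \(\CC^{n+1}\) but one, against the Euler--Jacobi formula. The proof needs neither normal forms nor the Baum--Bott theorem, and uses the uniformizability of only finitely many leaves.
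\end{abstract}

\maketitle

\section{Introduction}

A \emph{projective structure} on a complex curve is a holomorphic atlas with values in \(\PP^1\) whose charts differ by M\"obius transformations. Let \(\FF\) be a holomorphic foliation by curves whose singular set has codimension at least two. A \emph{foliated projective structure} along \(\FF\) is given by local holomorphic maps \(w\) to \(\PP^1\), its \emph{charts}, whose domains cover the regular set of \(\FF\), and whose restrictions to each leaf define a projective structure on it. (Leaves never contain singular points.)

A projective structure on a curve \(L\) is \emph{strongly uniformizable} if \(L\) is the quotient of a simply connected domain \(\Omega\subset\PP^1\) by a group of M\"obius transformations. In other words, there is a covering \(q:\Omega\to L\) whose local inverses are projective charts. A foliated projective structure is strongly uniformizable when this holds on all the leaves.

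Asking for such a structure is one way of asking that the leaves be uniformized simultaneously; another one is surveyed by Ilyashenko in \cite{Ily}. Following the work of Verjovsky \cite{Ver} and Candel \cite{Can}, Lins Neto \cite{LN} showed that the leaves of a foliation of \(\PP^n\) of degree at least two with non-degenerate singularities are hyperbolic, and that their uniformizations depend continuously on the leaf. Deroin and Guillot proved that strongly uniformizable projective structures on these leaves can never be chosen to vary holomorphically. The purpose of this article is to give a simpler proof of their result.

\begin{thm}[{Deroin--Guillot \cite[Thm.~1]{DG25}}]\label{thm:main}
If a foliation by curves on \(\PP^n\) has degree \(d\geq 2\) and only non-degenerate singularities, none of its foliated projective structures is strongly uniformizable.
\end{thm}

(A singularity is \emph{non-degenerate} if a vector field generating the foliation has an invertible linear part at it. Throughout, \(n\geq2\), since \(\PP^1\) has no foliation of degree \(d\geq2\).)

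Given a foliated projective structure and a local generator \(Z\) of \(\FF\), the Schwarzian derivative of the charts with respect to the time of \(Z\) is a holomorphic function \(\Xi(Z)\), the \emph{Christoffel symbol} of \(Z\). It extends to the singular points, and those where it vanishes are called \emph{parabolic} (see Section~\ref{ssec:symbols}). The theorem comes from the conflict between the next two statements.

\begin{prop}\label{prop:local}
Let \(p\) be a non-degenerate singularity of a foliation by curves \(\FF\) of degree \(d\geq 2\) on \(\PP^n\). There is a leaf \(L_p\) of \(\FF\) such that \(p\) is parabolic for every foliated projective structure whose restriction to \(L_p\) is strongly uniformizable.
\end{prop}

\begin{prop}\label{prop:global}
For a foliation as in Theorem~\ref{thm:main}, every foliated projective structure has a non-parabolic singularity.
\end{prop}

The division into these two steps is that of \cite{DG25}; the simplification lies in their proofs. In \cite{DG25}, the first step goes through a normal form for non-parabolic singularities (Theorem~2 there). It is obtained from a geodesic vector field in two extra dimensions, by means of \(\mathfrak{sl}(2,\CC)\) relations, semicompleteness and the Bochner--Cartan theorem, and it requires all the nearby leaves to be uniformizable. We replace it by an argument in one variable, on one leaf. The second step goes through an index theorem (Theorem~4 there), which rests on the Baum--Bott theorem for a foliation with degenerate singularities on a \(\PP^1\)-bundle, on a perturbation theorem for its residues, and on a Chern class computation from \cite{DG23}; it is then applied separately in even and odd dimensions. We replace all this by one use of the Euler--Jacobi formula. The results of \cite{DG25} on general manifolds are neither used nor reproved here.

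Several of the ideas below have earlier sources. That a separatrix whose loop is trivial in its leaf closes up into a rational curve, which the degree forbids, is an argument of \cite[Lemma~8 and Section~7]{DG25}. The use of the Kraus--Nehari inequality to bound projective structures with injective developing map is classical; see the discussion by Elshafei, Rebelo and Reis \cite{ERR}. Homogeneous vector fields appear as a source of foliated structures in \cite[Section~2.1]{DG23}, and polynomials of degree \(2d-2\) as their parameters in \cite[Section~7]{DG25}. Relations among the fixed points of homogeneous maps were obtained by Ueda \cite{Ued}, Guillot \cite{Gui04,Gui06} and Abate \cite{Aba}. Closest to our argument, Krasnov and Tkachev \cite[Section~4]{KT} apply the Euler--Jacobi formula to the fixed points of quadratic maps. What we add is that a single separatrix suffices for the first step, and that parabolicity is an interpolation condition at these fixed points, formula~(\ref{eq:value}).

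Beyond standard complex analysis, the proof uses three classical facts, Lemmas~\ref{lemma:kraus}, \ref{lemma:sep} and~\ref{lemma:EJ}. We include their short proofs, the last two in Appendix~\ref{app}.

\section{Curves, Christoffel symbols and foliations}

\subsection{Curves}
Let \(\Delta\) be the unit disk and \(\Delta^*=\Delta\setminus\{0\}\). The Schwarzian derivative \(\{g,t\}=(g''/g')'-\frac12(g''/g')^2\) does not change when \(g\) is post-composed with a M\"obius transformation.

\begin{lemma}[Kraus \cite{Kra}, Nehari \cite{Neh}]\label{lemma:kraus}
If \(g\) is an injective holomorphic map from a disk of radius \(r\) to \(\PP^1\), then \(|\{g,t\}|\leq 6/r^2\) at the center of the disk.
\end{lemma}

\begin{proof}
After an affine change of \(t\) and a M\"obius transformation, the disk is \(\Delta\) and \(g(t)=t^{-1}+b_1t+b_2t^2+\cdots\). The Schwarzian derivative at \(0\) is then \(-6b_1\), and \(|b_1|\leq1\) by the area theorem.
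\end{proof}

\subsection{Christoffel symbols}\label{ssec:symbols}
We recall the formalism of \cite[Section~2.2]{DG23}. For a holomorphic vector field \(W\) and a function \(w\) with \(Ww\neq0\), the Schwarzian derivative of \(w\) along the solutions of \(W\) is the function
\[S(W,w)=W\alpha-\tfrac12\alpha^2,\qquad \alpha=\frac{W^2w}{Ww}.\]
Multiplying \(W\) by a non-vanishing function \(f\) turns \(\alpha\) into \(f\alpha+Wf\), and hence
\begin{equation}\label{eq:leibniz}
S(fW,w)=f^2S(W,w)+fW^2f-\tfrac12(Wf)^2.
\end{equation}
For a foliated projective structure and a local generator \(Z\) of the foliation, set \(\Xi(Z)=S(Z,w)\), with \(w\) any chart. By M\"obius invariance the choice of \(w\) does not matter, and by Hartogs's theorem \(\Xi(Z)\) extends holomorphically to the singular set. At a singular point \(p\), (\ref{eq:leibniz}) gives \(\Xi(fZ)(p)=f(p)^2\,\Xi(Z)(p)\), so parabolicity can be tested with any generator.

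\subsection{Foliations}
Let \(\pi:\CC^{n+1}\setminus\{0\}\to\PP^n\) be the projection, and put
\[m=d-1\geq1.\]
A foliation by curves \(\FF\) of degree \(d\) on \(\PP^n\) is given by a homogeneous polynomial vector field \(X\) of degree \(d\) on \(\CC^{n+1}\), which we also regard as a map \(\CC^{n+1}\to\CC^{n+1}\). For each non-zero linear form \(\ell\), the field \(\ell^{-m}X\) is invariant under homotheties, and its projection \(Z_\ell\) generates \(\FF\) on \(\{\ell\neq0\}\). Two such generators are related by
\begin{equation}\label{eq:poles}
Z_\ell=(\ell'/\ell)^m Z_{\ell'}.
\end{equation}
The singular points of \(\FF\) correspond to the lines \(\CC v\) with \(X(v)\in\CC v\), the \emph{singular lines}. Replacing \(X(x)\) by \(X(x)+P(x)x\), with \(P\) a homogeneous polynomial of degree \(m\), changes none of the \(Z_\ell\).

\section{Parabolicity from one separatrix}

The leaf \(L_p\) is provided by the following fact, which goes back to Briot, Bouquet and Poincar\'e.

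\begin{lemma}\label{lemma:sep}
Let \(Z\) be a holomorphic vector field on a neighborhood \(U\) of \(0\) in \(\CC^n\), vanishing at \(0\). If \(1\) is an eigenvalue of \(\DD Z(0)\) of maximal modulus, there is a holomorphic embedding \(\gamma:\Delta\to U\) with \(\gamma(0)=0\) and \(Z(\gamma(z))=z\gamma'(z)\).
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Take a linear form \(\ell\) that does not vanish at \(p\), and an eigenvalue \(\lambda\) of \(\DD Z_\ell(p)\) of maximal modulus. Let \(Z=\lambda^{-1}Z_\ell\), and let \(\gamma\) be the curve through \(p\) given by Lemma~\ref{lemma:sep}. The map \(\phi(t)=\gamma(\ee^t)\) is a non-constant solution of \(Z\), defined on the half-plane \(H=\{\Re(t)<0\}\). Let \(L_p\) be the leaf containing it.

Consider a foliated projective structure that is strongly uniformizable on \(L_p\), with covering \(q:\Omega\to L_p\). Lift \(\phi\) to a map \(g:H\to\Omega\), so that \(q\circ g=\phi\). The local inverses of \(q\) are projective charts, so \(\{g,t\}=\Xi(Z)(\gamma(\ee^t))\). If \(g\) is injective, Lemma~\ref{lemma:kraus}, applied to the disk of center \(-r\) and radius \(r\), gives
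\[|\Xi(Z)(\gamma(\ee^{-r}))|\leq 6/r^2 .\]
Letting \(r\to\infty\), we get \(\Xi(Z)(p)=0\), as required.

It remains to prove that \(g\) is injective. If \(g(t_0+\tau)=g(t_0)\) for some \(t_0\), then \(\tau\in2\ii\pi\ZZ\), because \(\gamma\) is injective. The maps \(g(t+\tau)\) and \(g(t)\) are then lifts of \(\phi\) that agree at one point, so \(\tau\) is a period of \(g\). Thus, if \(g\) is not injective, its group of periods is \(2\ii\pi k\ZZ\) for some \(k\geq1\), and \(g(t)=\psi(\ee^{t/k})\) for an \emph{injective} holomorphic map \(\psi:\Delta^*\to\Omega\), which satisfies
\[q(\psi(s))=\gamma(s^k).\]
Being injective, \(\psi\) has no essential singularity, and extends to a holomorphic map \(\Delta\to\PP^1\). The point \(a=\psi(0)\) is not in \(\Omega\), for otherwise \(p=q(a)\) would lie on a leaf. Hence \(s\) is a local coordinate on \(\PP^1\) centered at \(a\), and \(a\) is isolated in \(\PP^1\setminus\Omega\). The complement of a simply connected domain of the sphere is connected, so \(\Omega=\PP^1\setminus\{a\}\).

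Now pull \(Z\) back by \(q\). The leaf \(L_p\) is not contained in \(\{\ell=0\}\) and has no singular points. By (\ref{eq:poles}), since \(m\geq0\), the field \(q^*Z\) is meromorphic on \(\Omega\) and has no zeros there. Near \(a\), where \(s=\ee^{t/k}\), it reads \(k^{-1}s\,\indel{s}\). We have obtained a meromorphic vector field on \(\PP^1\) whose only zero is a simple one. This is impossible, as such a field has two more zeros than poles.
\end{proof}

\section{The Euler--Jacobi obstruction}

We use the following form of the Euler--Jacobi formula (see \cite[Ch.~5, \S2]{GH}).

\begin{lemma}\label{lemma:EJ}
Let \(G:\CC^N\to\CC^N\) be a polynomial map of degree \(d\) whose homogeneous part of degree \(d\) vanishes only at the origin, and such that \(\det\DD G\neq0\) at the zeros of \(G\). For every polynomial \(h\) of degree less than \(N(d-1)\),
\[\sum_{G(v)=0}\frac{h(v)}{\det\DD G(v)}=0.\]
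In particular, \(h\) cannot be non-zero at exactly one of the zeros of \(G\).
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:global}]
Non-degenerate singularities are isolated, so there are finitely many singular lines. Choose a linear form \(\ell_0\) whose kernel contains none of them. After replacing \(X(x)\) by \(X(x)+c\,\ell_0(x)^mx\), with \(c\) outside a finite set, we may assume that \(X\) vanishes only at the origin.

Away from the singular lines, define \(Q=S(X,w\circ\pi)\), with \(w\) any chart of the foliated projective structure. The function \(w\circ\pi\) is homogeneous of degree \(0\), and each derivation along \(X\) raises the degree by \(m\), so \(Q\) is homogeneous of degree \(2m\). The singular lines have codimension \(n\geq2\). By Hartogs's theorem \(Q\) extends to \(\CC^{n+1}\), and is therefore a homogeneous polynomial of degree \(2m\), possibly zero. We will apply Lemma~\ref{lemma:EJ}, with \(N=n+1\), to
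\[G(x)=X(x)-x,\qquad h(x)=Q(x)-\tfrac12m^2 .\]
Observe that \(\deg h\leq 2m<(n+1)m\). The origin is a zero of \(G\), with
\begin{equation}\label{eq:origin}
\det\DD G(0)=(-1)^{n+1},\qquad h(0)=-\tfrac12m^2\neq0.
\end{equation}

Let \(v\) be any other zero of \(G\). Then \(X(v)=v\), and \(p=\pi(v)\) is a singular point of \(\FF\). Take a linear form \(\ell\) with \(\ell(v)=1\). We claim that
\begin{align}
\det\DD G(v)&=m\det\DD Z_\ell(p),\label{eq:jac}\\
h(v)&=\Xi(Z_\ell)(p).\label{eq:value}
\end{align}

For the first equality, Euler's identity gives \(\DD G(v)v=mv\). Identifying the affine chart \(\{\ell\neq0\}\) with the hyperplane \(\{\ell=1\}\), we have
\[Z_\ell(x)=X(x)-\ell(X(x))x=G(x)-\ell(G(x))x.\]
Since \(G(v)=0\), it follows that \(\DD Z_\ell(p)u\equiv\DD G(v)u\) modulo \(\CC v\) for all \(u\in\ker\ell\). So \(\DD Z_\ell(p)\) is the map induced by \(\DD G(v)\) on \(\CC^{n+1}/\CC v\), and (\ref{eq:jac}) follows.

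For the second, write \(X=fW\), with \(f=\ell^m\). As \(W\) projects onto \(Z_\ell\), formula (\ref{eq:leibniz}) gives
\[Q=f^2\cdot(\Xi(Z_\ell)\circ\pi)+fW^2f-\tfrac12(Wf)^2,\]
first away from the singular lines and then, by continuity, on all of \(\{\ell\neq0\}\). On the line through \(v\) we have \(f(sv)=s^m\) and \(W(sv)=sv\), so \(W\) is tangent to this line and restricts to \(s\,\indel{s}\). Hence \(Q(v)=\Xi(Z_\ell)(p)+m^2-\frac12m^2\), which is~(\ref{eq:value}).

By (\ref{eq:origin}), (\ref{eq:jac}) and the non-degeneracy of the singularities, Lemma~\ref{lemma:EJ} applies. Since \(h(0)\neq0\), there is another zero \(v\) of \(G\) with \(h(v)\neq0\). By (\ref{eq:value}), the singularity \(\pi(v)\) is not parabolic.
\end{proof}

\section{Foliations on projective spaces}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a foliated projective structure, Proposition~\ref{prop:global} provides a non-parabolic singularity \(p\). By Proposition~\ref{prop:local}, the structure induced on the leaf \(L_p\) is not strongly uniformizable.
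\end{proof}

The leaves \(L_p\) were chosen without reference to the structure. We have thus proved slightly more: \emph{there is a finite set of leaves, depending only on the foliation, such that every foliated projective structure fails to be strongly uniformizable on one of them.}

The theorem is false in degrees zero and one \cite[Section~7]{DG25}, and each step accounts for one of these exceptions. For \(d=0\), the field \(Z_\ell\) vanishes along \(\{\ell=0\}\), which gives \(q^*Z\) its second zero. For \(d=1\), the inequality \(2m<(n+1)m\) fails.

\begin{rmk}
Above each singular point \(p\) there are \(m\) zeros of \(G\). They differ by \(m\)-th roots of unity, so one generator \(Z_p=Z_\ell\) serves for all of them in (\ref{eq:jac}) and (\ref{eq:value}). Lemma~\ref{lemma:EJ} then gives, for any foliated projective structure,
\[\sum_{p\in\mathrm{sing}(\FF)}\frac{\Xi(Z_p)(p)}{\det\DD Z_p(p)}=\frac{(-1)^{n+1}}{2}(d-1)^2.\]
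When \(n=2\), the term of a non-parabolic point is \(-1/(2\nu_1\nu_2)\), where \(\nu_1\) and \(\nu_2\) are its ramification indices in the sense of \cite{DG23}. We recover, for \(\PP^2\), the formula \(\sum 1/(\nu_1\nu_2)=c_1^2(T_\FF)\) of that article.
\end{rmk}

\appendix

\section{Proofs of two classical lemmas}\label{app}

Both arguments are standard, and are given only to make the article self-contained.

\begin{proof}[Proof of Lemma~\ref{lemma:sep}]
Write \(Z(x)=Ax+R(x)\), with \(R(x)=O(|x|^2)\), and take a unit vector \(e\) with \(Ae=e\). Let \(B\) be the Banach space of series \(u=\sum_{k\geq2}u_kz^k\), \(u_k\in\CC^n\), with \(\|u\|=\sum|u_k|<\infty\). The matrices \(kI-A\), \(k\geq2\), are invertible, and their inverses are uniformly bounded. Thus \(Tu=\sum(kI-A)^{-1}u_kz^k\) defines a bounded operator on \(B\).

The sum of the moduli of the coefficients is a submultiplicative norm on scalar series. Hence, on the ball \(\|u\|\leq\epsilon\), the map \(u\mapsto T(R(\epsilon ze+u))\) has size \(O(\epsilon^2)\) and Lipschitz constant \(O(\epsilon)\). For small \(\epsilon>0\) it has a fixed point \(u\), and \(\gamma=\epsilon ze+u\) satisfies \(z\gamma'-A\gamma=R(\gamma)\). Since \(\gamma'(0)\neq0\), replacing \(\gamma(z)\) by \(\gamma(\delta z)\), with \(\delta>0\) small, makes it an embedding.
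\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:EJ}]
There is \(c>0\) such that \(|G(x)|\geq c|x|^d\) for large \(|x|\), so the zeros of \(G\), being isolated, are finite in number. On \(\CC^N\setminus\{0\}\), the form
\[\beta=|y|^{-2N}\sum_{j=1}^N(-1)^{j-1}\,\overline{y}_j\bigwedge_{i\neq j}\dd\overline{y}_i\]
is \(\overline\partial\)-closed. The Bochner--Martinelli formula \cite[Ch.~3, \S1]{GH} states that \(\int_{|y|=\epsilon}u\,\beta\wedge\dd y=c_Nu(0)\) for \(u\) holomorphic near \(\{|y|\leq\epsilon\}\), where \(\dd y=\dd y_1\wedge\cdots\wedge\dd y_N\) and \(c_N\) is a non-zero constant.

The form \(\omega=h\,G^*\beta\wedge\dd x\) is closed away from the zeros of \(G\). Near each zero, \(y=G(x)\) is a system of coordinates, and \(\dd x=\dd y/\det\DD G\). By Stokes's theorem, for large \(r\),
\[c_N\sum_{G(v)=0}\frac{h(v)}{\det\DD G(v)}=\int_{|x|=r}\omega .\]
The coefficients of \(\beta\) are \(O(|y|^{1-2N})\), those of \(\DD G\) are \(O(r^{d-1})\), and the sphere has volume \(O(r^{2N-1})\). The integral is therefore \(O(r^\kappa)\), with
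\[\kappa=\deg h+d(1-2N)+(N-1)(d-1)+2N-1=\deg h-N(d-1)<0,\]
and it tends to zero as \(r\to\infty\).
\end{proof}

\end{document}
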